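\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\K}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\Po}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bs}{\mathbf s}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ol}{\overline}

\begin{document}

\title{The structure of the algebraic $K$-groups of $\Z/p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. For every $i\geq 1$ we identify the $p$-primary part of $K_{2i-1}(\Z/p^2)$ with an explicit group of polynomials in one variable. For $i\geq 20p^2$ we deduce a presentation by a matrix which is bidiagonal apart from one row. We show that one cyclic summand has order $p^{(1-2/p)i+O(\log i)}$ and that the others have order at most $4i^2$. For these $i$, outside an explicit set of density close to $1/p$, we give the whole decomposition into cyclic groups in closed form.
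\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and let $\nu$ denote the $p$-adic valuation. Quillen \cite{Q} derived the $K$-groups of $\bF_p$ from the cohomology of $\GL(\bF_p)$. The corresponding problem for $\Z/p^2$ has proved much harder. Evens and Friedlander \cite{EF} found $K_3$ and $K_4$ for $p\geq5$ from the spectral sequence of the surjection $\GL(\Z/p^2)\to\GL(\bF_p)$ (see also \cite{ALS}, \cite{G}). Franjou and Friedlander \cite{FF} developed bifunctor cohomology with this spectral sequence in view. Trace methods, used by Brun \cite{Br} and Angeltveit \cite{An}, gave the $K$-groups up to degree $2p-2$.

More recently, Antieau, Krause and Nikolaus \cite{AKN} used prismatic cohomology to give an algorithm for any single group $K_n(\Z/p^m)$. Hahn, Levy and Senger \cite{HLS} computed the syntomic cohomology of $\Z/p^m$ modulo $(p,v_1^{p^{m-2}})$, and Krause and Senger \cite{KS} determined which even $K$-groups vanish. By \cite[Theorems B and C]{An} and \cite[Theorem 1.2]{KS}, the only non-zero even $K$-group of $\Z/p^2$ in positive degree is $K_{2p-2}\cong\Z/p$, and
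\begin{equation}\label{order}
K_{2i-1}(\Z/p^2)\cong \Z/(p^i-1)\oplus\K_i,\qquad
|\K_i|=\begin{cases}p^i& i\neq p,\\ p^{p+1}& i=p.\end{cases}
\end{equation}
As far as we know, the literature records the isomorphism type of $\K_i$ only for $i<p$ and in finitely many cases computed by machine \cite{AKNa}, \cite{AKN}. This paper describes $\K_i$ for all $i$.

Our basic result, Theorem \ref{model}, identifies $\K_i$ with a group of polynomials. Put
\[ l=\fl{i/p},\qquad d=\fl{2i/p},\qquad h=d-l. \]
When $p\nmid i$, the theorem reads
\[
\K_i\cong\bigl\{f\in\Q_p[T^p] \bigm| \deg_T f\leq 2i,\ \ T\tfrac{df}{dT}\in B,\ \ f-\psi f\in\Lambda \bmod (T-1)^{d+1}\bigr\}\big/B .
\]
Here $B$ and $\Lambda$ are lattices with explicit bases, and $\psi$ is $p^i$ times the substitution $T^p\mapsto 1+p^{1-p}(T-1)$. When $p\mid i$, the variable $T^p$ is replaced by an explicit algebraic function of $T$.

For $i\geq 20p^2$ we solve these congruences. Theorem \ref{present} presents $\K_i$ by a square matrix which is bidiagonal except for its last row. In Theorem \ref{giant} we deduce that
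\[ \K_i\cong \Z/p^{(1-2/p)i+O(\log i)}\ \oplus\ (\text{a group of exponent at most }4i^2). \]
By contrast, the $p$-primary part of $K_{2i-1}(\bF_p[z]/z^2)$ also has order $p^i$, but its exponent is at most $2pi$ \cite{HM}.

The small summands are governed by the set of integers
\[ S=[0,2i]\smallsetminus[i-h,i+l]. \]
Call $i$ \emph{regular} if $p\nmid i$ and, whenever $p^j\leq 2i$, the distance from $i$ to $p^j\Z$ is at least $j-1$. The regular integers have lower density at least $1-\frac1p-\frac{2}{p^2(p-1)}$. For regular $i\geq20p^2$, the group $\K_i$ is the quotient of $\bigoplus_{k\in S}\Z_p/k$ by one element. Theorem \ref{closed} gives the number of its cyclic summands of each order by a closed formula. For example, the $3$-primary part of $K_{409}(\Z/9)$ is
\[ (\Z/3)^{60}\oplus(\Z/9)^{21}\oplus(\Z/27)^{7}\oplus(\Z/81)^{2}\oplus\Z/3^{74}. \]
For the remaining $i$ we have the description of Theorem \ref{model}, and that of Theorem \ref{present} if $i\geq20p^2$, but no closed formula for the invariant factors. We do not treat $p=2$ or $\Z/p^m$ for $m>2$, and we do not determine the cohomology of $\GL(\Z/p^2)$.

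Like \cite{LW} and \cite{AKN}, we approach syntomic cohomology by descent from a prism $\Z_p[[u]]$. As in \cite{AKN}, a filtration then makes the problem finite. We use a Frobenius lift for which $\delta(u)$ is constant. In \S\ref{prism} we show that the resulting prism of $\Z/p^2$ is an explicit ring of functions on an annulus. In \S\ref{frob} we show that descent can be checked with the ordinary derivation $T\,d/dT$. The summand $\Z_p/k$ above is the cokernel of this derivation on the line spanned by $T^k$. We obtain a subgroup of $\K_i$, which we compute in \S\ref{poly} and which is all of $\K_i$ by \eqref{order}. The presentation is derived in \S\ref{gens}, and the cyclic decompositions in \S\ref{cyclic}.

\section{The prism of $\Z/p^2$}\label{prism}

Let $T$ be a variable. We put $y=T-1$, $\theta=T\,d/dT$, $c=p^{p-1}$, $\gamma_m(z)=z^m/m!$, and
\begin{gather*}
u=pT,\qquad x=p/T,\qquad s=u+x-2p,\\
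a=cT^p,\qquad b=cT^{-p},\qquad \sigma=a+b-2c,\qquad t=1-c+a,\qquad w=\sigma/t .
\end{gather*}
The functions $s,\sigma,w$ vanish to order two at $T=1$. We use the following identities throughout:
\begin{equation}\label{rel}
\begin{gathered}
ux=p^2,\quad u^p=pa,\quad x^p=pb,\quad ab=c^2,\quad (1-w)a+b=(1-c)w+2c,\\
x^ra=p^{2r-1}u^{p-r},\qquad u^rb=p^{2r-1}x^{p-r}.
\end{gathered}
\end{equation}
A \emph{basis} of a $p$-complete torsion-free module is a family which reduces to a basis modulo $p$. We write $\Gamma(z)$ for the closed $\Z_p$-span of the $\gamma_m(z)$.

By \eqref{rel}, the linearly independent elements
\begin{equation}\label{Qbasis}
z\gamma_m(\sigma),\qquad z\in\{1,a,u,\dots,u^{p-1},x,\dots,x^{p-1}\},\quad m\geq0,
\end{equation}
span a $\Z_p$-subalgebra of $\Q_p[T^{\pm1}]$. Let $Q$ be its $p$-adic completion and put $\cO=Q[1/p]$. We give $T^k$ the \emph{weight} $k\bmod p$, and write $M_r$ for the weight $r$ part of a graded submodule $M$ of $\cO$. Then $J=pQ_0\oplus\bigoplus_{r\neq0}Q_r$ is the ideal $(p,u,x)$ of $Q$. Since $\theta\gamma_m(\sigma)=p(a-b)\gamma_{m-1}(\sigma)$, we have
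\begin{equation}\label{theta}
(\theta-r)Q_r\subset pQ_r,\qquad \theta Q\subset J .
\end{equation}
Modulo $pQ$ we have
\begin{equation}\label{nilp}
a^{p+1}\equiv a\sigma^p\equiv 0,\qquad t^p\equiv1+a^p .
\end{equation}
Thus $t$ is a unit of $Q_0$, and $\gamma_m(w)=t^{-m}\gamma_m(\sigma)$ lies in $Q_0$.

Taylor expansion at $T=1$ gives continuous \emph{jet} maps $j_n:\cO\to\Q_p[y]/y^{n+1}$. For $M\subset\cO$, let $F^nM$ be the kernel of $j_{n-1}$ on $M$. Define subrings of $Q$ by
\[ D=J+\Gamma(\sigma),\qquad \Delta=J+\Gamma(w), \]
and put
\[ e_{2m}=\gamma_m(s),\qquad e_{2m+1}=(u-p)\gamma_m(s),\qquad \tilde e_n=t^{-\fl{n/2p}}e_n . \]
Both $e_n$ and $\tilde e_n$ have leading term $p^{\lceil n/2\rceil}y^n/\fl{n/2}!$ at $T=1$.

\begin{lemma}\label{basis}
\begin{enumerate}
\item The elements $1,u,\dots,u^p,x,\dots,x^{p-1}$ form a basis of $D$ over $\Gamma(\sigma)$, and of $\Delta$ over $\Gamma(w)$.
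\item The $e_n$ form a basis of $D$, and the $\tilde e_n$ form a basis of $\Delta$.
\item The image of $F^{2n+1}\Delta$ in $\Delta/p$ is spanned by those basis elements $u^r\gamma_m(w)$ and $x^r\gamma_m(w)$ of (1) for which $r+pm>n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The elements \eqref{Qbasis} with a fixed value of $\fl{m/p}$ span a finite dimensional $\bF_p[a]$-submodule of $Q/p$. It is filtered by $m$, and $t$ acts bijectively on the graded pieces. So \eqref{Qbasis} remains a basis when $\sigma$ is replaced by $w$. As $pa=u^p$, this gives (1).

The function $\sigma$ is a polynomial in $s$ without constant term, and $p\sigma\equiv s^p$ modulo $p^2\Z_p[s]$. Hence $\gamma_m(s^p/p)\equiv\gamma_m(\sigma)$ modulo $psQ\subset pJ$. For $0\leq r<2p$, the element $e_{2pm+r}$ is a unit multiple of $e_r\gamma_m(s^p/p)$. Therefore, modulo $pJ$ and up to units of $\Z_p$,
\[ e_{2pm+r}\equiv e_r\gamma_m(\sigma),\qquad \tilde e_{2pm+r}\equiv e_r\gamma_m(w). \]
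Modulo $p\Z_p[u,x]$ and up to units, $e_{2r-1}\equiv u^r$ for $0<r\leq p$, and $e_{2r}\equiv u^r+x^r$ for $0<r<p$. Now (2) and (3) follow from (1).
\end{proof}

We refer to \cite{BS} for $\delta$-rings and prisms. Let $\fS=\Z_p[[u]]$ with $\varphi(u)=u^p+p-p^p$. Then $\delta(u)=1-c$, so $(\fS,(u))$ is a prism with $\fS/u=\Z_p$. In terms of $T$ we have $\varphi(T)=t$, and $T=1$ is a fixed point.

\begin{prop}\label{envelope}
The substitution $T\mapsto t$ defines a Frobenius lift $\varphi$ on $\Delta$. With this structure, $\Delta$ is the prismatic envelope $\fS\{p^2/u\}^\wedge$.
\end{prop}

\begin{proof}
The substitution sends $u,x,a$ to $pt,\ p/t,\ ct^p$. It sends $\sigma$ to $ct^{-p}(t^p-1)^2$, which lies in $p^3Q$ by \eqref{nilp}. So it extends to a continuous endomorphism $\varphi$ of $\cO$ with $\varphi(Q)\subset\Z_p+pQ_0\subset\Delta$. We have
\[ \varphi(u)=u^p+p(1-c),\qquad \varphi(x)=x^p+p(1-c)(1-w), \]
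and for $m>0$ both $\varphi(\gamma_m(w))$ and $\gamma_m(w)^p$ lie in $p\Delta$. Thus $\varphi$ lifts the Frobenius of $\Delta/p$. Since $u^{p+1}\in p\Delta$, the pair $(\Delta,(u))$ is a prism over $\fS$.

Let $\Delta'$ be the envelope. By \cite[Example 7.9]{BS} and the Hodge--Tate comparison, it is $u$-torsion free and $\Delta'/u$ is flat over $\Z/p^2$. The ring $\Delta/u$ is also flat over $\Z/p^2$. Indeed, $x^p\equiv-(1-w)u^p$ modulo $p\Delta$, so by Lemma \ref{basis}(1) the kernel of $u$ on $\Delta/p$ is generated by $x$. It follows that $pz\in u\Delta$ implies $z\in(p,u)\Delta$, which is the flatness. By completeness, it remains to show that the natural map $E=\Delta'/(p,u)\to\Delta/(p,u)$ is bijective.

In $\Delta'$ put $x=p^2/u$ and $w=1-\delta(x)/(1-c)$. The projection to $E$ lifts to a $\delta$-map $\Delta'\to W(E)$, which sends $u$ to $p$. In $W(E)$ we therefore have $V\varphi(x-p)=p(x-p)=0$. Hence $\varphi(x)=p$ and $\varphi(w)=0$ there. It follows that the generators $x,w,\delta w,\delta^2w,\dots$ of $E$ have zero $p$-th power.

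The ideal $\mathfrak b=p^2F^1Q$ of $\Delta$ lies in $p\Delta$. It is stable under $\delta$, because $\varphi(F^1Q)\subset pF^1Q$. As $\varphi(\gamma_m(w))\in p\mathfrak b$ for $m>0$, induction shows that $\delta^nw$ is a unit multiple of $\gamma_{p^n}(w)$ modulo $\mathfrak b$. So the monomials in $x,w,\delta w,\dots$ with exponents less than $p$, which span $E$, map up to units to the basis $x^r\gamma_m(w)$, $0\leq r<p$, of $\Delta/(p,u)$.
\end{proof}

\section{$K$-groups as solutions of a Frobenius equation}\label{frob}

From now on we fix $i\geq1$. We first recall the facts about syntomic cohomology that we need, from \cite{BMS} and \cite[\S\S2.5, 2.6, 5.6, 7.4]{BL}.

Every prism $(P,\mathfrak a)$ has an invertible module $P\{1\}$, the Breuil--Kisin twist, with an isomorphism $\varphi^*P\{1\}\cong\mathfrak a^{-1}P\{1\}$. These are compatible with base change. For the prism $(\Z_p,(p))$, the map $\varphi$ on $\Z_p\{1\}$ is multiplication by $p^{-1}$. If $P$ is the prism of a quasiregular semiperfectoid ring, then the syntomic complex $\Z_p(i)$ of that ring is
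\[ N(P)\xrightarrow{\ \varphi-1\ }P\{i\},\qquad N(P)=\{z\in P\{i\}\mid \varphi z\in P\{i\}\}, \]
and $\Z_p(i)$ satisfies quasisyntomic descent. Finally, by \cite[\S2.2]{AKN},
\begin{equation}\label{syn}
H^0(\Z_p(i)(\Z/p^2))=0,\qquad H^1(\Z_p(i)(\Z/p^2))\cong\K_i .
\end{equation}

The quotient $R=\fS_{\mathrm{perf}}/u$ of the perfection of $\fS$ is a $p$-torsion free perfectoid ring, so $\Z/p^2\to R/p^2$ is a quasisyntomic cover. Let $P^n$ be the prism of the $n$-th term of its \v Cech nerve. The prism of $R^{\hat\otimes(n+1)}$ is $p$-torsion free modulo $u$, hence completely faithfully flat over each copy of $\fS$. By Proposition \ref{envelope}, $P^n$ is its base change to $\Delta$. So $P^n$ is $p$-completely faithfully flat over $\Delta$. In particular, $P^n$ is $p$-torsion free and $\Delta/p\to P^0/p$ is injective. We write $\partial_0,\partial_1$ for the two maps $\Delta\to P^1$, and we regard $P^1$ as a $\Delta$-algebra through $\partial_0$. Let $\zeta$ be the unit $\partial_1(u)/u$ of $P^1$.

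We trivialize the twist rationally by an infinite product of the kind used by Kisin \cite{Ki}, namely
\[ \lambda=\prod_{n\geq0}\varphi^n(T)\ \in\ Tt\,(1+p\Delta). \]

\begin{lemma}\label{twist}
There is a generator $\bs$ of $\fS\{1\}$ such that $\varphi(\bs/\lambda)=p^{-1}\bs/\lambda$ and $\partial_0(\bs/\lambda)=\partial_1(\bs/\lambda)$.
\end{lemma}

\begin{proof}
Any generator satisfies $\varphi\bs=v\bs/u$ with $v\in\fS^\times$. Base change along the map of prisms $\fS\to\Z_p$, $u\mapsto p$, shows that $v(p)=1$. After multiplying $\bs$ by the convergent product $\prod_{n\geq0}\varphi^n(v)$, we may assume that $v=1$. This gives the first assertion.

Write $\partial_1\bs=z\,\partial_0\bs$. Then $z=\zeta\varphi(z)$, so it suffices to show that $\varphi^n(z)\to1$. The unit $z$ comes from the coproduct of the prism $\fS$ with itself, which is topologically generated as a $\delta$-ring by $u$ and $\zeta^{\pm1}$. In $P^1$ we have $\varphi^n(u)\to p$ and $\varphi^n(\zeta)\to1$. So on this coproduct $\varphi^n$ converges in $P^1$ to the codiagonal followed by $\fS\to\Z_p$. The codiagonal sends $z$ to $1$.
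\end{proof}

We identify $g\in\cO$ with $g\cdot(\bs/\lambda)^i$. Then $\Delta\{i\}$ and its Frobenius become
\[ C^0=(Tt)^i\Delta,\qquad \Phi^0=p^{-i}\varphi . \]
We also put
\[ C^1=\begin{cases}C^0& p\nmid i,\\ t^{-1}C^0& p\mid i,\end{cases}\qquad \Phi^1=t^{-1}u^p\,\Phi^0, \]
so that $\theta\Phi^0=\Phi^1\theta$. Both $C^0$ and $C^1$ are graded and lie between $T^iJ$ and $T^iQ$. For every $i$ we have $C^1_0=t^{-1}C^0_0$, and $C^1_r=C^0_r$ for $r\neq0$.

\begin{lemma}\label{descent}
We have $\theta C^0\subset C^1$. If $g\in\cO$ and $\theta g\in C^1$, then $\partial_1g-\partial_0g\in P^1\{i\}$.
\end{lemma}

\begin{proof}
By \eqref{theta}, $(\theta-r)C^0_r\subset pT^iQ\subset C^1$ and $(\theta-r)^2C^0_r\subset pC^0_r$. So $\theta C^0\subset C^1$, and $\theta$ is bijective on $C^0_r$ for $r\neq0$. We may therefore assume that $g$ has weight zero.

From $\varphi(\zeta)=(1-c+a\zeta^p)/t$ we obtain $\zeta^p=1+ptz$, where $z=-\delta(\zeta)/(1-c)$ lies in $P^1$. With $\vartheta=\theta/p$, we have
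\[ \partial_1g-\partial_0g=\sum_{m\geq1}z^m\,\frac{p^{m-1}}{m!}\,t^m(\vartheta-1)\cdots(\vartheta-m+1)\,\theta g . \]
Indeed, $\vartheta$ preserves $(T^iQ)_0$, so both sides are continuous in $g$, and they agree on powers of $T^p$ by the binomial series. The coefficient of $z$ is $t\theta g\in C^0$. For $m\geq2$ the number $p^{m-1}/m!$ is divisible by $p$, so the coefficient of $z^m$ lies in $pT^iQ\subset C^0$.
\end{proof}

\begin{prop}\label{inject}
Let $G=\{g\in\cO\mid \theta g\in C^1,\ \Phi^0g-g\in C^0\}$. Then $G/(G\cap C^0)$ embeds in $\K_i$.
\end{prop}

\begin{proof}
The complex $\Z_p(i)(\Z/p^2)$ is the total complex of $N(P^\bullet)\to P^\bullet\{i\}$, whose terms are torsion free. An element $g\in G$ is a rational $0$-cochain. Its coboundary has the components $\Phi^0g-g$ and $\partial_1g-\partial_0g$. The second lies in $P^1\{i\}$ by Lemma \ref{descent}. It lies in $N(P^1)$, because $\varphi-1$ sends it to $(\partial_1-\partial_0)(\Phi^0g-g)$. So the coboundary of $g$ is an integral $1$-cocycle, and by \eqref{syn} it defines an element of $\K_i$.

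Since $H^0=0$, this element vanishes if and only if $g\in N(P^0)$. For $g\in G$ this is equivalent to $g\in P^0\{i\}$, and hence to $g\in C^0$.
\end{proof}

\section{Reduction to polynomials}\label{poly}

In this section we show that a class in $G/(G\cap C^0)$ is determined by a $d$-jet. Recall that $l=\fl{i/p}$, $d=\fl{2i/p}$ and $h=d-l$. Write
\[ i=pl+q,\qquad \rho=\min(q,p-q). \]
Thus $h=l$ if $q<p/2$, and $h=l+1$ otherwise. By Lemma \ref{basis}(1), for $\epsilon=0,1$,
\begin{equation}\label{wt0}
C^\epsilon_0=t^{-\epsilon}(Tt)^i\bigl(\Gamma(w)x^q\oplus\Gamma(w)u^{p-q}\bigr).
\end{equation}
Since $\varphi(y)=p^py+\cdots$, the operator $\Phi^\epsilon$ is a filtered automorphism of $\Q_p[[y]]$. It acts on $F^n/F^{n+1}$ by $p^{p(n+\epsilon)-i}$. Let $\psi$ be the inverse of $\Phi^0$, so that
\[ (\psi f)(T)=p^if\bigl((1+y/c)^{1/p}\bigr). \]

\begin{lemma}\label{high}
Let $\epsilon=0$ or $1$.
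\begin{enumerate}
\item $\Phi^\epsilon$ preserves $F^{d+1-\epsilon}C^\epsilon$, and $1-\Phi^\epsilon$ is bijective on it.
\item Every element of $j_{d-\epsilon}C^\epsilon_0$ is the jet of $\Phi^\epsilon g$ for some $g\in C^\epsilon$ with $\Phi^\epsilon g\in C^\epsilon$. If $p\nmid i$ and $\epsilon=1$, one can take $g\in T^iJ+F^{d-1}C^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\mu=u-p+p^p$. Then $\varphi(\mu)=u^p$, $\varphi(s)=u^pw$ and $\varphi(t)\in1+p\Delta_0$. For every integer $r$,
\begin{equation}\label{Phi}
\Phi^\epsilon(T^it^rz)=\varphi(t)^r\,t^{-\epsilon}(Tt)^i\,u^{p\epsilon-i}\varphi(z).
\end{equation}
The lattice $C^\epsilon$ has a basis of elements $T^it^re_n$, with $r$ depending on $n$. Suppose that $n\geq d+1-\epsilon$, that is, $p(n+\epsilon)>2i$. Put $m=\fl{n/2}$ and $k=pm+p\epsilon-i$. If $n$ is even, then $k>0$ and $u^{p\epsilon-i}\varphi(e_n)=u^k\gamma_m(w)$. If $n$ is odd, then $k>-p/2$ and $u^{p\epsilon-i}\varphi(e_n)=(u^p-p^p)u^k\gamma_m(w)$. Both lie in $\Delta$, because $p^pu^k=p^{p+2k}x^{-k}$. They tend to zero as $n\to\infty$. Since $\Phi^\epsilon$ is divisible by $p$ on each graded piece, it is nilpotent modulo $p$ on $F^{d+1-\epsilon}C^\epsilon$. This proves (1).

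For (2), we apply \eqref{Phi} to
\begin{equation}\label{lifts}
z=p^{2q}\mu^{l-\epsilon-m}\gamma_m(s)\quad(m\leq l-\epsilon),\qquad z=\mu^{l+1-\epsilon-m}\gamma_m(s)\quad(m\leq l),
\end{equation}
choosing $r$ so that $T^it^r\gamma_m(s)\in C^\epsilon$. Then $u^{p\epsilon-i}\varphi(z)$ equals $x^q\gamma_m(w)$ and $u^{p-q}\gamma_m(w)$ respectively. By \eqref{wt0} and Nakayama's lemma, the images span $j_{d-\epsilon}C^\epsilon_0$. (If $\epsilon=1$ and $d=2l+1$, note that $q>p/2$ and $x^q\gamma_l(w)\equiv p^{2q-p}u^{p-q}\gamma_l(w)$ modulo $F^d$.) If $q\neq0$, all the elements \eqref{lifts} lie in $J$, except possibly $\gamma_l(s)\in F^{d-1}\cO$.
\end{proof}

We now choose a coordinate adapted to $C^0_0$:
\[ Y=\begin{cases}T^p& p\nmid i,\\ (Tt)^p\sqrt{1-w}& p\mid i.\end{cases} \]
Let $\Theta=pY\,d/dY$, and define $\eta$ by $\theta Y=p\eta Y$. Thus $\theta=\eta\Theta$ on Laurent polynomials in $Y$. With $\sigma_Y=c(Y-1)^2/Y$, put
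\[ \beta_{2m}=p^{\rho}\,Y^h\gamma_m(\sigma_Y),\qquad \beta_{2m+1}=p^{p-\rho}\,Y^l(Y-1)\gamma_m(\sigma_Y). \]
Let $k_0,k_1,\dots$ be the multiples of $p$ in order of increasing distance from $i$, with the larger one first in case of a tie. Then $k_0,\dots,k_d$ are the multiples of $p$ in $[0,2i]$, and $k_d=0$. The element $\beta_n$ involves only the monomials $Y^{k_r/p}$ with $r\leq n$. Differentiation gives
\begin{equation}\label{bidiag}
\Theta\beta_n=k_n\beta_n+\kappa_n\beta_{n-1},\qquad \kappa_n=\begin{cases}2p^{2\rho}& n\text{ even},\\ np^{p+1-2\rho}& n\text{ odd},\end{cases}
\end{equation}
where $\beta_{-1}=0$.

\begin{lemma}\label{beta}
For $\epsilon=0,1$, the elements $\eta^\epsilon\beta_0,\dots,\eta^\epsilon\beta_n$ lie in $C^\epsilon_0$, and their jets form a basis of $j_nC^\epsilon_0$.
\end{lemma}

\begin{proof}
Note that $\beta_n$ vanishes to order exactly $n$ at $T=1$. If $p\nmid i$, then $\eta=1$, and $C^\epsilon_0=(T^iQ)_0$ is free over $\Gamma(\sigma)$ on $p^qY^l$ and $p^{p-q}Y^{l+1}$. So the $\beta_n$ form a basis of it.

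Suppose that $p\mid i$. We have $\theta w=p((1-w)a-b)/t$. From \eqref{rel} and \eqref{nilp} we then find, modulo $pQ_0$,
\[ \sigma_Y\equiv\frac{w}{\sqrt{1-w}},\qquad t\eta\equiv1+\frac{w}{2(1-w)} . \]
As $\Delta_0=pQ_0+\Gamma(w)$, it follows that $\gamma_m(\sigma_Y)\in\Delta_0$ and $t\eta\in\Delta_0^\times$. Also $Y^l\in(Tt)^i\Delta_0^\times$ and $p^p(Y-1)\in pQ_0$. Hence $\eta^\epsilon\beta_n\in C^\epsilon_0$. Up to units, $\beta_{2m}$ and $\beta_{2m+1}$ have the same leading terms as $\gamma_m(w)$ and $(u^p-p^p)\gamma_m(w)$. We conclude by \eqref{wt0}.
\end{proof}

Let $\Po$ be the space of polynomials in $Y$ of degree at most $d$ over $\Q_p$. Let $B\subset\Po$ be the lattice with basis $\beta_0,\dots,\beta_d$, and put $\cL=\{f\in\Po\mid\Theta f\in B\}$. Since $\Theta\Po$ is spanned by $\beta_0,\dots,\beta_{d-1}$, Lemma \ref{beta} shows that, for $f\in\Po$,
\begin{equation}\label{L}
f\in\cL\iff\theta f\in C^1\iff j_{d-1}\theta f\in j_{d-1}C^1_0 .
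\end{equation}
Finally, put $\Lambda^0=\Lambda^1=T^iD$ if $p\nmid i$, and $\Lambda^\epsilon=C^\epsilon$ if $p\mid i$. The lattice $\Lambda=j_d\Lambda^0$ has the basis $T^ie_n$ in the first case and $(Tt)^i\tilde e_n$ in the second, for $0\leq n\leq d$.

\begin{thm}\label{model}
For every odd prime $p$ and every $i\geq1$,
\[ \K_i\ \cong\ \{f\in\cL\mid j_d(f-\psi f)\in\Lambda\}\big/B . \]
Moreover, $j_{d-1}\theta(f-\psi f)\in j_{d-1}\Lambda^1$ for every $f\in\cL$.
\end{thm}

\begin{proof}
Let
\[ H=\{z\in\Q_p[y]/y^{d+1}\mid j_{d-1}\theta z\in j_{d-1}C^1\}\big/j_dC^0 . \]
By Lemma \ref{high}(2), $1-\psi$ induces a map $\cL/B\to H$. Let $K$ be its kernel.

We first show that $G/(G\cap C^0)\cong K$. Given $g\in G$, let $f\in\Po$ have the same $d$-jet as $\Phi^0g$. The function $\Phi^0g$ has weight zero and $\theta\Phi^0g\in C^1$, so $f\in\cL$ by \eqref{L}. As $j_d(f-\psi f)=j_d(\Phi^0g-g)$, the class of $f$ lies in $K$. If $g\in C^0$, then $f\in B$. Conversely, suppose that $f\in B$. By Lemma \ref{high}(2) we may subtract an element of $G\cap C^0$ from $g$ and assume that $j_dg=0$. Then $g\in C^0$ by Lemma \ref{high}(1).

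For surjectivity, let $f$ represent a class in $K$. Choose $g_0\in f+C^0$ with $j_dg_0=j_d\psi f$. Then $\theta g_0\in C^1$, and $\Phi^1\theta g_0$ has the same $(d-1)$-jet as $\theta f\in C^1_0$. The two parts of Lemma \ref{high} give $\Phi^1\theta g_0\in C^1$. So $z=\Phi^0g_0-f$ lies in $F^{d+1}\cO$ and satisfies $\theta z\in F^dC^1$. By Lemma \ref{high}(1), the element $g=g_0+(1-\Phi^0)^{-1}z$ has $\theta g\in C^1$. Also $\Phi^0g-g=f-g_0\in C^0$. Thus $g$ lies in $G$, and it maps to $f$.

Next we compute the order of $K$. Evaluation at $T=1$ maps $\cL/B$ onto $\Q_p/p^\rho\Z_p$ and $H$ onto $\Q_p/\Z_p$. The map induced by $1-\psi$ on these quotients is multiplication by the unit $1-p^i$. The orders of the two kernels are given by the determinants of $\theta$ from $d$-jets vanishing at $1$ to $(d-1)$-jets. Up to units, these are $\kappa_1\cdots\kappa_d$ by \eqref{bidiag}, and $\prod_{n\leq d,\ n\text{ odd}}pn$ by the leading terms of the $\tilde e_n$. There are $l$ even and $h$ odd integers in $[1,d]$. Therefore
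\[ |K|\big/|\operatorname{coker}(1-\psi)|=p^{\rho+2\rho l+(p-2\rho)h}=p^i . \]
If $i=p$, then $z\mapsto(\theta z)(1)\bmod p$ is a surjection $H\to\Z/p$, well defined because $\theta C^0\subset T^iJ$. It kills the image of $1-\psi$, since $\Phi^1$ acts as the identity on $F^0/F^1$. So $|K|\geq p^{p+1}$ in this case. By \eqref{order}, the embedding of Proposition \ref{inject} is bijective for all $i$. This proves the theorem if $p\mid i$.

Suppose finally that $p\nmid i$. We have to replace $C^0$ by $T^iD$. Since $t-1\equiv(u-p)^p/p$ modulo $J$, we have $t^re_n\equiv e_n$ modulo $J+F^{n+3}Q$. So the lattices
\[ T^iJ+F^{d-1}C^0\qquad\text{and}\qquad T^iJ+F^{d-1}T^iD \]
have the same $d$-jets. Let $f\in\cL$. As $\theta f\in C^1_0\subset T^iJ$, the last assertion of Lemma \ref{high}(2) shows that $j_{d-1}\theta(f-\psi f)$ is a jet of these lattices. This proves the second assertion of the theorem. Now assume that $j_d(f-\psi f)=j_dz$, with $z$ in $C^0$ or in $T^iD$. By \eqref{theta}, $\theta z\equiv iz$ modulo $T^iJ$. Hence $j_{d-2}z\in j_{d-2}(T^iJ)$, so $z$ lies in one of the two lattices above. Its $d$-jet therefore lies in both $j_dC^0$ and $j_d(T^iD)$.
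\end{proof}

\begin{ex}
Let $p=3$ and $i=6$, so that $d=4$. The lattice $\Lambda$ is spanned by $T^6$, $3yT^6$, $3y^2T^5$ and $9\Z_3[y]$. For $f=(Y-1)^3+1$ we have $\Theta f=\beta_2$ and
\[ f-\psi f\equiv1-y^3-3y^4\equiv T^6+3yT^6+3y^2T^5 \pmod{9,\ y^5}. \]
So $f$ and the constant $9$ define elements of $\K_6$. From $f=\beta_0-\frac2{27}\beta_1+\frac13\beta_2$ and $1=f-\frac1{243}\beta_3+\frac2{81}\beta_4$ we see that they generate $(\Z/27)^2$. This is the value found by machine in \cite{AKNa}.
\end{ex}

\section{Generators and relations}\label{gens}

In this section and the next we assume that $i\geq20p^2$, and we put
\[ L=\fl{\log_p2i},\qquad M=\fl{i/p^2},\qquad I=[i-h,i+l]\cap\Z . \]
Since $M\geq20$ and $3^{L-2}\leq2M+1$, we have $M\geq4L$. The set $I$ has $d+1$ elements. Its multiples of $p$ form an initial segment $k_0,\dots,k_{n_0-1}$. Let $\Po_I$ be the span of the corresponding monomials $Y^{k/p}$, so that $\beta_0,\dots,\beta_{n_0-1}$ is a basis of $\Po_I$. We use these monomials to solve all but one of the congruences in Theorem \ref{model}. The first step is to see that $\psi$ is negligible on them.

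\begin{lemma}\label{small}
If $f=\sum f_kY^{k/p}$ lies in $\cL$ and $k\in I$, then $j_d\psi(f_kY^{k/p})\in\Lambda$.
\end{lemma}

\begin{proof}
By \eqref{rel}, $E=\Z_p[[w]]+\Z_p[[w]]a$ is a subring of $Q$, equal to $\Z_p[[w]]+\Z_p[[w]]b$. The elements $t$ and $Y/T^p$ are units of $E$. Let $W=(Tt)^i(x^qE+u^{p-q}E)$. By \eqref{rel}, $pW$ lies in the $\Z_p[[w]]$-span of $(Tt)^ix^q$ and $(Tt)^iu^{p-q}$. For $m\leq l$, formula \eqref{Phi} gives
\[ \psi\bigl((Tt)^ix^qw^m\bigr)=T^ip^{2q}\mu^{l-m}s^m,\qquad \psi\bigl((Tt)^iu^{p-q}w^m\bigr)=T^i\mu^{l+1-m}s^m . \]
These lie in $T^iJ^l\subset p^MT^iQ$, because $J^p\subset pQ$. For $m>l$ the $d$-jets vanish. So $j_d\psi W\subset p^{M-1}j_d(T^iQ)$.

The polynomial $\Theta f$ is an integral combination of the elements $p^qY^l\gamma_m(\sigma_Y)$ and $p^{p-q}Y^{l+1}\gamma_m(\sigma_Y)$. So its term $kf_kY^{k/p}$ is an integral combination of products of $p^qY^l$ or $p^{p-q}Y^{l+1}$ with
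\[ \frac{c^{m-r}}{m!}\,(cY^{\pm1})^r,\qquad 0\leq r\leq m . \]
Here $r\leq M+1$, because $k\in I$. Since $\nu(m!)\leq(m-1)/2$ for $m>0$, the scalar has valuation at least $-M/2$. The product of the other factors lies in $W$. As $\nu(k)\leq L$ and $M/2-1-L\geq1$, the jet in question lies in $j_d(pT^iQ)\subset\Lambda$.
\end{proof}

Let $V$ be the $\Q_p$-span of the $T^k$ with $k\in I$, and put $V_\Z=V\cap T^iD$. This lattice is graded and stable under $\theta$, and $\theta$ is bijective on its parts of non-zero weight. Define $\iota^\epsilon:V\to\cO$ by
\[ \iota^\epsilon(T^k)=\begin{cases}T^k& p\nmid k,\\ \eta^\epsilon Y^{k/p}& p\mid k.\end{cases} \]
Then $\theta\iota^0=\iota^1\theta$. The $\beta_n$, with $Y$ replaced by $T^p$, form a basis of $(T^iD)_0$. So $\iota^0$ identifies $V_0$ with $\Po_I$, and $(V_\Z)_0$ with $B\cap\Po_I$.

\begin{lemma}\label{interp}
For $\epsilon=0,1$, the map $j_d\iota^\epsilon:V_\Z\to j_d\Lambda^\epsilon$ is bijective.
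\end{lemma}

\begin{proof}
Both sides are free of rank $d+1$, so it suffices to prove surjectivity. If $p\nmid i$, then $V_\Z$ contains $T^ie_n$ for $n\leq2l$. If $d=2l+1$, it also contains $T^{i-1}e_{d}=T^i(p-x)\gamma_l(s)$. We conclude by comparing leading terms.

If $p\mid i$, then $d=2l$. By Lemma \ref{basis}(3), $j_dC^\epsilon/p$ is a graded quotient of $C^\epsilon/p$. It is spanned by the elements $t^{-\epsilon}(Tt)^iz^r\gamma_m(w)$ with $z\in\{u,x\}$ and $r+pm\leq l$. For $0<r<p$ we have $tx^r\equiv x^r$ and $(1-w)tu^r\equiv u^r$ modulo $p\Delta$. So $T^iz^r\gamma_m(\sigma)\in V_\Z$ maps to the corresponding element plus terms with larger $m$. This gives surjectivity in non-zero weight.

The weight zero part is a quotient of $j_{2M}C^\epsilon_0$. Indeed, $F^{2M+1}\Delta_0$ is spanned by the $(u^p-p^p)\gamma_m(w)$ and $\gamma_{m+1}(w)$ with $m\geq M$, and $p(M+1)>l$. Since $n_0=2M+1$, we conclude by Lemma \ref{beta}.
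\end{proof}

Let $\psi'$ be the linear map on $\Po$ which sends $Y^{k/p}$ to $0$ if $k\in I$, and to $\psi(Y^{k/p})$ otherwise. Define $v:\Po\to V$ by the interpolation condition
\[ j_d\,\iota^0v(f)=j_d(f-\psi'f). \]
Let $\omega$ generate the kernel of the surjection $j_{d-1}\iota^1:V_\Z\to j_{d-1}\Lambda^1$. Choose a linear form $\chi:V_\Z\to\Z_p$ for which $\chi(\omega)$ is a unit, and put
\begin{equation}\label{alpha}
\alpha(f)=\chi\bigl(v(\Theta f)-\theta v(f)\bigr).
\end{equation}

\begin{thm}\label{present}
Let $i\geq20p^2$. Then $\K_i$ is isomorphic to the $\Z_p$-module with generators $\xi_{n_0},\dots,\xi_d$ and relations
\[ k_n\xi_n+\kappa_{n+1}\xi_{n+1}=0\quad(n_0\leq n<d),\qquad \sum_{n=n_0}^d\alpha(\beta_n)\,\xi_n=0 . \]
If $p\nmid i$, one may take for $\alpha$ the linear form which vanishes on $\Po_I$ and is given on the other monomials by
\begin{equation}\label{explicit}
\alpha(T^k)=\frac{l!}{p^h}(k-i+h)\left[\binom{k-i+h-1}{d}-\sum_{r=0}^{k/p}\frac{p^i}{c^r}\binom{k/p}{r}\binom{h-i-1}{d-r}\right].
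\end{equation}
\end{thm}

\begin{proof}
By Theorem \ref{model} and Lemmas \ref{small} and \ref{interp}, we have $v(B)\subset V_\Z$ and
\[ \K_i\cong\{f\in\cL\mid v(f)\in V_\Z\}/B . \]
The same results give $\theta v(f)\in V_\Z+\Q_p\omega$ for all $f\in\cL$. So for $f\in\cL$ we have $\theta v(f)\in V_\Z$ if and only if $\alpha(f)\in\Z_p$. When this holds, the components of $v(f)$ of non-zero weight are integral.

On $\Po_I$ the map $v$ is inverse to $\iota^0$, and hence $\alpha$ vanishes there. It follows that an element $f\in\cL$ with $\alpha(f)\in\Z_p$ can be corrected by an element of $\cL\cap\Po_I$, unique modulo $B$, so that $v(f)\in V_\Z$. Let $\ol B$ be the image of $B$ in $\Po/\Po_I$. As $\Theta$ is bijective on $\Po_I$, we obtain
\begin{equation}\label{kernel}
\K_i\cong\{f\in\Po/\Po_I\mid\Theta f\in\ol B,\ \alpha(f)\in\Z_p\}\big/\ol B .
\end{equation}
In the basis $\beta_{n_0},\dots,\beta_d$, this is the kernel of a square integral matrix acting on a power of $\Q_p/\Z_p$. Being finite, it is isomorphic to the cokernel of the transposed matrix. By \eqref{bidiag}, that cokernel has the stated presentation.

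If $p\nmid i$, then $\omega=(p^h/l!)\,T^{i-h}y^d$. We take for $\chi$ the coefficient of $T^{i-h}$, multiplied by $(-1)^dl!/p^h$. Then $\alpha(T^k)=(k-i+h)\chi(v(T^k))$. For a polynomial $z(T)$ of degree at most $d$, the number $(-1)^dz(0)$ is the coefficient of $y^d$ in $z/T$. So, for $k\notin I$, $\chi(v(T^k))$ is $l!/p^h$ times the coefficient of $y^d$ in $T^{h-i-1}\bigl(T^k-p^i(1+y/c)^{k/p}\bigr)$. This is \eqref{explicit}.
\end{proof}

\section{Consequences for the cyclic decomposition}\label{cyclic}

Recall that $S$ is the set of integers in $[0,2i]$ which are not in $I$. We begin with a statement which holds for all large $i$.

\begin{thm}\label{giant}
Let $i\geq20p^2$ and put $\Sigma=\sum_{0\neq k\in S}\nu(k)$. Then $\K_i\cong\Z/p^{E_i}\oplus\K_i'$, where $\K_i'$ is killed by $p^{2L}\leq4i^2$ and
\[ i-\Sigma\leq E_i\leq i-\Sigma+4L . \]
In particular, $E_i=(1-2/p)i+O(\log i)$.
\end{thm}

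\begin{proof}
Let $W$ be the module defined by the two-term relations of Theorem \ref{present} together with $\xi_d=0$. It is the cokernel of a square bidiagonal matrix and has order $p^\Sigma$. The non-zero entries of the inverse matrix are
\[ \pm\,\kappa_{n+1}\cdots\kappa_{n'}\big/k_n\cdots k_{n'},\qquad n_0\leq n\leq n'<d . \]
A product of $r$ consecutive positive multiples of $p$, none exceeding $2i$, has valuation at most $L+(r-1)+\nu((r-1)!)\leq L+2(r-1)$. For $n<n'$ the denominator consists of two such products, so its valuation is at most $2L+2(n'-n-1)$. Since $\nu(\kappa_r\kappa_{r+1})\geq4$, the numerator has valuation at least $2(n'-n-1)$. Hence $p^{2L}W=0$.

Now $\K_i/\langle\xi_d\rangle$ is the quotient of $W$ by a cyclic subgroup. So $p^{2L}\K_i$ is cyclic, and the order of $\xi_d$ lies between $p^{i-\Sigma}$ and $p^{i-\Sigma+2L}$. This gives the decomposition and the bounds. Finally,
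\[ \Sigma=\nu((2i)!)-\nu\bigl((i+l)!/(i-h-1)!\bigr)=\frac{2i-d}{p-1}+O(\log i)=\frac{2i}{p}+O(\log i). \qedhere \]
\end{proof}

We turn to regular $i$. Thus $p\nmid i$, and the distance $\rho_j$ from $i$ to $p^j\Z$ is at least $j-1$ for $j\leq L$. In particular, $Y=T^p$ and $\Theta=\theta$.

\begin{defn}
Let $S_j$ be the set of multiples of $p^j$ in $S$, including $0$, and put $N_j=|S_j|$. For $1\leq j\leq L$, let $k'$ be the element of $S_j$ nearest to $i$, and let $k''$ be the largest multiple of $p^j$ in $[0,2i]$. Put
\begin{align*}
A_j&=\nu\Bigl(\frac{l!\,p^{|k'-i|}}{p^h\,|k'-i|!\,d!}\prod_{r\in I}(k'-r)\Bigr),\\
A'_j&=\nu\Bigl(\frac{l!\,p^{k''/p}}{p^h\,(k''-i)!}\,(i-h)\binom{h-i-1}{d-k''/p}\Bigr).
\end{align*}
Finally, put $o_0=0$ and $o_m=\max(o_{m-1},\ m-A_m,\ m-A'_m)$.
\end{defn}

\begin{thm}\label{closed}
Let $i\geq20p^2$ be regular. For $1\leq m\leq L$, the number of cyclic summands of $\K_i$ of order at least $p^m$ is
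\[ N_m-(o_m-o_{m-1}). \]
At most one summand has order greater than $p^L$. Since $|\K_i|=p^i$, this determines all the summands.
\end{thm}

We identify $\Po/\Po_I$ with the span of the $T^k$, $k\in S_1$, and we order each $S_j$ by distance from $i$. Let $\pi_j$ be the projection which discards the monomials $T^k$ with $k\notin S_j$, and put $B_j=\pi_j\ol B$. If $e=|k_n-i|$, then $\fl{e/p}=\fl{n/2}$. So all coefficients of $\beta_n$ are multiples of $p^e/e!$, and the coefficient of $T^{k_n}$ is a unit multiple of it.

\begin{lemma}\label{split}
Let $i$ be regular and $1\leq j\leq L+1$. Then $B_j\subset\ol B$, the $\pi_j\beta_n$ with $k_n\in S_j$ form a basis of $B_j$, and $\theta B_j\subset p^jB_j$.
\end{lemma}

\begin{proof}
For $j=1$ this follows from \eqref{bidiag}. Assume it for $j-1$. On $B_{j-1}$, the map $\pi_j$ is the projection to the topologically nilpotent part of the endomorphism $\theta/p^{j-1}$. So $B_j\subset B_{j-1}$, and $1-\theta/r$ is an automorphism of $B_j$ whenever $\nu(r)<j$. The assertion about the basis follows by triangularity.

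The first basis vector is a multiple of a monomial $T^k$ with $p^j\mid k$. Let $k_n$ and $k_{n'}$ be consecutive elements of $S_j$. By \eqref{bidiag},
\[ \prod_{n<r\leq n'}(\theta-k_r)\,\pi_j\beta_{n'}=\kappa_{n+1}\cdots\kappa_{n'}\,\pi_j\beta_n . \]
So it suffices to prove that
\begin{equation}\label{gap}
\nu(\kappa_{n+1}\cdots\kappa_{n'})-\nu(k_{n+1}\cdots k_{n'-1})\geq j .
\end{equation}
The numbers $k_n$ and $k_{n'}$ lie on opposite sides of $i$, at distances $e<e'$ with $p^j\mid e+e'$. The gap $g=e'-e$ is $p^j-2\rho_j$ or $2\rho_j$. The second term of \eqref{gap} is $\sum_{e<r<e'}\nu(i^2-r^2)=2\nu((g-1)!)$, which is at most $g$. The first term is
\[ g+\sum_{e<r\leq e'}\nu(2r-1), \]
as one checks from \eqref{bidiag} for a single factor $\kappa$. If $g$ is odd, one of the numbers $2r-1$ is $e+e'$, and \eqref{gap} follows. If $g=2\rho_j$, these numbers differ from $e+e'$ by $\pm1,\pm3,\dots,\pm(g-1)$. The left side of \eqref{gap} is then $2\rho_j-2\nu((\rho_j-1)!)\geq\rho_j+1\geq j$.
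\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
By Lemma \ref{split}, $\ol B$ is the direct sum of the lattices $(\pi_j-\pi_{j+1})\ol B$ for $j\leq L$ and of the line $B_{L+1}$. On these, $\theta$ acts as $p^j$ times an automorphism and as zero, respectively. Hence
\[ \ol H=\{f\mid\theta f\in\ol B\}/\ol B\ \cong\ \Q_p/\Z_p\oplus\bigoplus_{0\neq k\in S}\Z_p/k . \]
By \eqref{kernel}, $\K_i$ is the kernel of $\alpha:\ol H\to\Q_p/\Z_p$. In particular, $p^L\K_i$ is cyclic. The $p^m$-torsion of $\ol H$ is the image of $\sum_{j\leq m}p^{-j}B_j$, and it has order $p^{N_1+\dots+N_m}$. So we must show that
\begin{equation}\label{goal}
\Z_p+\sum_{j\leq m}p^{-j}\alpha(B_j)=p^{-o_m}\Z_p .
\end{equation}
Write $\alpha=\alpha^*-\sum_{k\in S_1}\alpha^k$. Here $\alpha^*$ is given by the first term of \eqref{explicit}. The form $\alpha^k$ is given by the second term on $T^k$ and is zero on the other monomials. Fix $j\leq L$, with the corresponding $k'$ and $k''$.

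\emph{The form $\alpha^*$.} Let $k'=k_n$. The form $f\mapsto\bigl(\prod_{r<n}(\theta-k_r)f\bigr)(1)$ kills $\beta_{n'}$ for $n'<n$. It also kills $\beta_{n'}$ for $n'>n$, which vanishes to order $n'$ at $1$. So it is a multiple of the coordinate form $\beta_n^\vee$. Since $\alpha^*(T^k)$ is a constant multiple of $\prod_{r\in I}(k-r)$, the restriction of $\alpha^*$ to $B_j$ is a constant multiple of $\beta_n^\vee U$, where
\[ U=\prod_{r\in I,\ p\nmid r}(1-\theta/r)\prod_{n_0\leq r<n}(1-\theta/k_r)^{-1} \]
is an automorphism of $B_j$ congruent to $1$ modulo $p$. Therefore the ideal $\alpha^*(B_j)$ is generated by the value on the first basis vector $\pi_j\beta_n$. This value has valuation $A_j$.

\emph{The forms $\alpha^k$ for $k\neq k''$.} Put $\tau=1$ if $h=l+1$ and $p\nmid i-h$, and put $\tau=0$ otherwise. Suppose that $T^k$ occurs in some $\beta_n$, and let $e=|k_n-i|\geq k-i$. Write $\fl{e/p}=k/p-l-1+g$, so that $g\geq0$. Neither $e$ nor $k-i$ is divisible by $p$, so $e-(k-i)\geq2g$. The coefficient of $T^k$ in $\beta_n$ is a multiple of $p^e/e!$. Hence
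\begin{equation}\label{estimate}
\begin{aligned}
\nu(\alpha^k(\beta_n))&\geq\nu(k-i+h)+(l+1-h)+g+\nu\bigl(l!/\fl{e/p}!\bigr)\\
&\geq1-\tau+\max\bigl(g,\ \fl{(2i-k)/p^2}\bigr).
\end{aligned}
\end{equation}
If $k\in S_j$ and $k\neq k''$, then $2i-k\geq p^j$. So $\alpha^k(B_j)\subset p^{j-\tau}\Z_p$.

\emph{The form $\alpha^k$ for $k=k''$.} Note that $k>i$. The number $z=l!\,p^{k/p}/(p^h(k-i)!)$ has valuation at least $\fl{(2i-k)/p^2}$. If $k\in I$, then $\alpha^k$ does not occur, and $A'_j\geq L$. Suppose that $k\in S$. Then $k$ is followed in $S_j$ only by $0$. For $f\in B_j$, the element $k^{-1}\theta\pi_{\nu(k)}f$ lies in $B_j$, has no constant term, and has the same coefficient of $T^k$ as $f$. So this coefficient ranges exactly over the multiples of $p^{k-i}/(k-i)!$. Thus $\alpha^k(B_j)$ is generated by
\[ z\,(k-i+h)\sum_{r\geq0}c^r\binom{k/p}{r}\binom{h-i-1}{d-k/p+r}. \]
The terms with $r>0$ are divisible by $k$. Modulo $p^j$, this ideal is therefore generated by $p^{A'_j}$.

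\emph{Conclusion.} If $k'\neq k''$, then $\alpha^{k''}$ kills the first basis vector of $B_j$. So the ideal of values of $\alpha^*-\alpha^{k''}$ is the sum of the two ideals just found. If $k'=k''$, one of the two ideals lies in $p^L\Z_p$. Indeed, either $2i-k''\geq p^2L$ and $\nu(z)\geq L$, or $k'-i>3i/4$ and
\[ A_j\geq(k'-i)/2-h\geq i/24-1/2\geq L . \]
In all cases, we have shown that
\[ \alpha(B_j)+p^{j-\tau}\Z_p=(p^{A_j},\,p^{A'_j},\,p^{j-\tau}). \]
This proves \eqref{goal} when $\tau=0$.

When $\tau=1$ we have $A'_1=0$, so $o_m\geq1$ for $m\geq1$. It remains to see that the left side of \eqref{goal} contains $p^{-1}$, and for this we evaluate $\alpha$ on $\beta_{d-1}$. Here $k_{d-1}=pd$, and $\alpha^{pd}(\beta_{d-1})$ is a unit. For $k<pd$ we have $g\geq1$ in \eqref{estimate}, so $p$ divides $\alpha^k(\beta_{d-1})$. The form $\alpha^*$ is integral on $\ol B$, since $\alpha$ and the $\alpha^k$ are. Modulo $p$ it is a multiple of $\beta_{n_0}^\vee$, and $n_0<d-1$. So $\alpha(\beta_{d-1})$ is a unit.
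\end{proof}

\begin{ex}
Let $p=3$ and $i=205$. Then $l=h=68$, $I=[137,273]$ and $L=5$. We find
\[ (N_1,\dots,N_5)=(91,31,11,4,1),\qquad A_1=A_2=A_3=2,\qquad A'_1=1,\qquad A'_2=A'_3=A'_4=2, \]
while $A_4$, $A_5$ and $A'_5$ exceed $5$. So $(o_1,\dots,o_5)=(0,0,1,2,2)$. The numbers of summands of order at least $3,9,27,81,243$ are $91,31,10,3,1$. This gives the group displayed in the introduction.

The range $i\geq20p^2$ lies beyond the table of \cite{AKNa}, but the formula can be evaluated below it. For $p=3$ and $i=16$ it gives $(N_1,N_2,N_3)=(7,3,2)$ and $(o_1,o_2,o_3)=(0,0,1)$. The resulting group is $(\Z/3)^4\oplus(\Z/9)^2\oplus\Z/3^8$, which is the $3$-primary part of $K_{31}(\Z/9)$ listed there.
\end{ex}

\end{document}
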